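\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\En}{\mathrm{En}}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Changing the polarization of an Enriques surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

The divisors on an Enriques surface $S$, taken up to numerical equivalence,
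form a lattice $\Num(S)$ isometric to $E=U\oplus E_8(-1)$. A polarization of
$S$ is an ample class in $\Pic(S)$, and a numerical polarization is an ample
class in $\Num(S)$. We say that either is of \emph{type} $h\in E$ if some
isometry $E\to\Num(S)$ takes $h$ to its numerical class. Each of the
infinitely many $\Orth(E)$-orbits of vectors with $h^2>0$ thus gives two
moduli spaces. Gritsenko and Hulek \cite[Theorem 1.1]{GH} showed that these
spaces fall into finitely many isomorphism classes. The purpose of this note
is to give an elementary proof, which also yields explicit bounds. We do not
need to assume that $h$ is primitive.

\begin{theorem}\label{theo:finite}
Up to isomorphism, at most $2^{10}$ spaces occur as moduli spaces of
numerically polarized Enriques surfaces of a fixed type, and at most $3^{10}$
as moduli spaces of polarized Enriques surfaces of a fixed type.
\end{theorem}

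The idea is to keep the surface and change the polarization. There is a basis
$w_0,\dots,w_9$ of $E$ such that every type can be written as $\sum a_iw_i$
with $a_i\ge0$. Replacing the non-zero coefficients by other positive integers
turns out to be a canonical operation which preserves ampleness. If the
parities of the coefficients are kept, then the operation lifts to line
bundles, because $2K_S=0$. Hence it is enough to consider $a_i\in\{0,1\}$ for
numerical polarizations and $a_i\in\{0,1,2\}$ for polarizations. We carry this
out in sections \ref{sec:lattice} to \ref{sec:polarized}, see Corollaries
\ref{cor:numerical} and \ref{cor:polarized}. The only geometric tools are the
Nakai--Moishezon criterion and the relative Picard scheme.

The proof in \cite{GH} first describes the numerically polarized surfaces by
periods. This uses the Torelli theorem and the surjectivity of the period map
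for K3 surfaces, together with lattice theory due to Nikulin and Namikawa. It
then passes to polarized surfaces by Borel's extension theorem and a count of
double covers. None of these enters our proof of Theorem \ref{theo:finite}.
The description by periods \cite[Theorem 3.2]{GH} is, however, a main result
of that paper in its own right, and we reprove it in section
\ref{sec:modular}. There we follow the same outline as \cite{GH}, but test for
ampleness on the K3 surface before constructing the involution. This removes
the Weyl group argument and the appeal to the proofs in \cite{Nam}.

The basis $w_0,\dots,w_9$ spans Vinberg's fundamental chamber \cite{Vin}, and
the facts in section \ref{sec:lattice} are classical, see \cite[Chapter
II]{CD} and \cite[\S 5.10]{Kac}. We include their short proofs. The work
closest to ours is that of Dutour Sikiri\'c and Hulek \cite[\S 3.3]{DH}. They
use the fact that the stabilizer of $h$ depends only on the face of the
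chamber containing $h$ to show that the arithmetic groups of \cite{GH} form
$87$ conjugacy classes. Knutsen \cite{Kn} labels the components of the moduli
spaces by the coefficients of a normal form for the polarization, and obtains
surjections between numerically polarized moduli spaces of different degrees
\cite[Proposition 1.5]{Kn}. Both papers build on the construction in
\cite{GH}, which Brandhorst and Gonz\'alez-Alonso \cite[Theorem 8.5]{BG} have
extended to nef classes. What we add is that the face, together with the class
of $h$ modulo $2$ in the polarized case, determines the moduli functor itself.

All schemes over which we consider families are of finite type over $\CC$.
Positive characteristic is discussed in Remark \ref{rem:char}.

\section{Enriques surfaces and the Enriques lattice}\label{sec:lattice}

We recall from \cite[VIII.15]{BHPV} that an Enriques surface $S$ is projective
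with $H^1(\mathcal O_S)=H^2(\mathcal O_S)=0$. The kernel of
$\Pic(S)\to\Num(S)$ has order $2$ and is generated by $K_S$, and
$$
\Num(S)=H^2(S,\ZZ)/\mathrm{torsion}\cong E=U\oplus E_8(-1).
$$
This lattice is even and unimodular of signature $(1,9)$. By a \emph{root} of
a lattice we mean a vector of square $-2$.

Let $e,f$ be a basis of $U$ with $e^2=f^2=0$ and $e\cdot f=1$. Let
$\alpha_0,\dots,\alpha_7$ be simple roots of $E_8(-1)$, numbered so that
$\alpha_1,\dots,\alpha_7$ form a chain and $\alpha_0$ is joined to $\alpha_3$,
and let $\theta$ be the highest root. Adding $\alpha_8=e-\theta$ and
$\alpha_9=f-e$ we obtain a basis of $E$ consisting of roots. Its diagram is
the chain $\alpha_1,\dots,\alpha_9$ with $\alpha_0$ joined to $\alpha_3$. Here
two distinct vertices have product $1$ if they are joined and $0$ otherwise.

Let $w_0,\dots,w_9\in E$ be the dual basis, so that
$w_i\cdot\alpha_j=\delta_{ij}$. Since $\det E=-1$, Cramer's rule shows that
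$w_i^2$ is the determinant of the Cartan matrix of the diagram obtained by
deleting $\alpha_i$. This gives
$$
\begin{array}{c|c|c}
i&\text{diagram}&w_i^2\\ \hline
0&A_9&10\\
1&D_9&4\\
2&A_1+A_8&18\\
3&A_1+A_2+A_6&42\\
4&A_4+A_5&30
\end{array}
\qquad\qquad
\begin{array}{c|c|c}
i&\text{diagram}&w_i^2\\ \hline
5&D_5+A_4&20\\
6&E_6+A_3&12\\
7&E_7+A_2&6\\
8&E_8+A_1&2\\
9&\widetilde E_8&0
\end{array}
$$
We need two features of this table. First, the ten numbers $w_i^2$ are
distinct. Second, the span of the $\alpha_j$ with $j\ne i$ is negative
definite for $i\ne9$ and negative semi-definite for $i=9$.

\begin{lemma}\label{lem:sign}
If $x=\sum x_i\alpha_i\in E$ satisfies $x^2\ge-2$, then either all
$x_i\ge0$ or all $x_i\le0$.
\end{lemma}

\begin{proof}
Otherwise $x=y-z$, where $y$ and $z$ are combinations, with positive
coefficients, of two disjoint non-empty sets of basis vectors. In
$$
x^2=y^2+z^2-2\,y\cdot z
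$$
all three terms are even and non-positive. Hence one of $y^2$ and $z^2$
vanishes, say $y^2=0$. Then $y$ involves all of $\alpha_0,\dots,\alpha_8$, and
so $z$ is a positive multiple of $\alpha_9$. But now $z^2<0$ and $y\cdot z>0$,
which gives $x^2\le-4$.
\end{proof}

We call $h=\sum a_iw_i\in E$ \emph{dominant} if all coefficients
$a_i=h\cdot\alpha_i$ are non-negative, and we then call $\{i\mid a_i>0\}$ its
\emph{support}. The stabilizer of $h$ in $\Orth(E)$ is denoted by
$\Orth(E,h)$.

\begin{lemma}\label{lem:dominant}
Every $\Orth(E)$-orbit of vectors of positive square contains a dominant
vector.
\end{lemma}

\begin{proof}
The orbit is stable under $-\id$, so by Lemma \ref{lem:sign} it contains
vectors $x=\sum x_i\alpha_i$ with all $x_i\ge0$. Choose one with $\sum x_i$
minimal. The reflection $x\mapsto x+(x\cdot\alpha_i)\alpha_i$ changes only the
coordinate $x_i$. As $x^2>0$, some other coordinate is positive, so by Lemma
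\ref{lem:sign} the reflected vector again has non-negative coordinates.
Minimality gives $x\cdot\alpha_i\ge0$.
\end{proof}

\begin{proposition}\label{prop:face}
Let $h$ and $h'$ be dominant vectors with the same support $I$, and let
$h^2>0$. Then
\begin{itemize}
\item[\rm(i)] $h'^2>0$ and $h\cdot h'>0$;
\item[\rm(ii)] for every root $r\in E$ the numbers $h\cdot r$ and $h'\cdot r$
have the same sign (positive, negative or zero);
\item[\rm(iii)] $\Orth(E,h)=\Orth(E,h')$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We have $w_i=\sum_j(w_i\cdot w_j)\alpha_j$. For $i\neq9$ the coordinate
$w_i^2$ is positive, so Lemma \ref{lem:sign} gives $w_i\cdot w_j\ge0$. By
symmetry, and since $w_9^2=0$, this holds for all $i$ and $j$. Each of $h^2$,
$h\cdot h'$ and $h'^2$ is a combination with positive coefficients of the
numbers $w_i\cdot w_j$ with $i,j\in I$. As the first is positive, so are the
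others.

(ii) Let $C=\sum_{i\in I}\RR_{>0}w_i$. By Lemma \ref{lem:sign} we can write
$r=\pm\sum r_i\alpha_i$ with all $r_i\ge0$. For $x=\sum c_iw_i\in C$ we obtain
$x\cdot r=\pm\sum_{i\in I}c_ir_i$, and the sign of this number is the same for
all $x\in C$.

(iii) Let $g\in\Orth(E,h)$ and $x\in C$. By what we have just seen,
$g(x)\cdot\alpha_j=x\cdot g^{-1}(\alpha_j)$ has the same sign as
$h\cdot g^{-1}(\alpha_j)=h\cdot\alpha_j$ for every $j$. Thus $g(x)\in C$. The
same applies to $g^{-1}$, so $g(C)=C$. Hence $g$ permutes the primitive
generators $w_i$, $i\in I$, of the edges of $\overline C$. Their squares are
distinct, so $g$ fixes each of them and therefore fixes $h'$. The other
inclusion follows by symmetry.
\end{proof}

\section{Moduli spaces of numerically polarized Enriques surfaces}
\label{sec:numerical}

We first make the moduli problems precise. A family of Enriques surfaces is a
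smooth projective morphism $\cS\to T$ whose closed fibres $S_t$ are Enriques
surfaces. We write $\Pic_{\cS/T}$ for the relative Picard sheaf in the \'etale
topology and $\Num_{\cS/T}$ for its quotient by the subsheaf generated by the
relative canonical class $K$. Both commute with base change. The next lemma is
well known, cf.\ \cite[Corollary 4.3]{EHS}.

\begin{lemma}\label{lem:local}
\'Etale locally on $T$ the sheaf $\Pic_{\cS/T}$ is the constant sheaf
$E\oplus\ZZ/2\ZZ$, where the second summand is generated by $K$ and the form
on $E$ is the intersection form on the fibres.
\end{lemma}

\begin{proof}
The sheaf is represented by a scheme, which is \'etale over $T$ because
$H^1(\mathcal O_{S_t})=H^2(\mathcal O_{S_t})=0$, see \cite[\S\S 9.4,
9.5]{Kl}. Hence ten line bundles which give a basis of $\Num(S_t)\cong E$
extend over a connected \'etale neighbourhood $T'$ of $t$. Their intersection
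matrix is constant, hence unimodular, so they give a basis of $\Num$ on every
fibre. Together with $K$ they define a morphism from
$(E\oplus\ZZ/2\ZZ)\times T'$ to the Picard scheme over $T'$. It is a morphism
of \'etale $T'$-schemes which is bijective on closed points, and thus an
isomorphism.
\end{proof}

Let $h\in E$ with $h^2>0$. We define $\cF_h(T)$ as the set of isomorphism
classes of pairs $(\cS\to T,H)$, where $H$ is a section of $\Num_{\cS/T}$
which is ample and of type $h$ on every closed fibre. Using sections of
$\Pic_{\cS/T}$ instead we obtain a functor $\widehat\cF_h$. Both depend only
on the orbit of $h$. The moduli spaces of numerically polarized and of
polarized Enriques surfaces of type $h$ are the coarse moduli spaces $F_h$ and
$\widehat F_h$ of these functors.

These spaces exist and are quasi-projective. Indeed, Viehweg \cite[Theorems
1.13 and 1.14]{Vie} constructs such spaces for polarized and numerically
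polarized manifolds with semi-ample canonical bundle and given Hilbert
polynomial, and by Lemma \ref{lem:local} the type is locally constant in
families. Viehweg asks that the polarization come from a line bundle on $\cS$.
Since this always holds \'etale locally on $T$, it affects neither the
\'etale sheafification of the functor nor its coarse moduli space. In
\cite{GH} the space $\widehat F_h$ is called $\widehat\cM^a_{\En,h}$, while
the role of $F_h$ is played by a variety $\cM^a_{\En,h}$ defined by periods.
Proposition \ref{prop:equal} below gives the bound $2^{10}$ for these
varieties as well.

\begin{lemma}\label{lem:ample}
Let $h$ and $h'$ be dominant vectors with the same support and $h^2>0$. Let
$S$ be an Enriques surface and $\varphi\colon E\to\Num(S)$ an isometry. If
$H=\varphi(h)$ is ample, then so is $H'=\varphi(h')$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:face}(i) the classes $H$ and $H'$ lie in the same
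component of the cone $\{x^2>0\}$. Let $D\subset S$ be an irreducible curve,
so that $H\cdot D>0$. If $D^2\ge0$, then the class of $D$ is a non-zero vector
in the closure of this component, whence $H'\cdot D>0$. Otherwise $D^2=-2$ by
adjunction, and $H'\cdot D>0$ by Proposition \ref{prop:face}(ii). The claim
follows from the Nakai--Moishezon criterion.
\end{proof}

\begin{theorem}\label{theo:numerical}
If $h$ and $h'$ are dominant vectors with the same support and $h^2>0$, then
$\cF_h\cong\cF_{h'}$.
\end{theorem}

\begin{proof}
Let $(\cS\to T,H)\in\cF_h(T)$. By Lemma \ref{lem:local} there is, \'etale
locally on $T$, an isometry $\varphi\colon E\to\Num_{\cS/T}$ with
$\varphi(h)=H$. Two such isometries differ locally by an element of
$\Orth(E,h)$, which fixes $h'$ by Proposition \ref{prop:face}(iii). Hence the
local sections $\varphi(h')$ are independent of $\varphi$ and glue to a
section $H'$ over $T$. It is of type $h'$, and it is ample on the fibres by
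Lemma \ref{lem:ample}. As $H'$ does not depend on any choice, the rule
$H\mapsto H'$ commutes with isomorphisms and base change. Exchanging $h$ and
$h'$ gives the inverse rule, since the same isometries $\varphi$ can be used.
\end{proof}

\begin{corollary}\label{cor:numerical}
Every space $F_h$ is isomorphic to a space $F_{h'}$ with $h'=\sum a_i'w_i$ and
$a'_i\in\{0,1\}$. In particular there are at most $2^{10}$ isomorphism
classes.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:dominant} we may take $h$ dominant. Replace its non-zero
coefficients by $1$ and apply Theorem \ref{theo:numerical}. Isomorphic
functors have isomorphic coarse moduli spaces.
\end{proof}

\section{Moduli spaces of polarized Enriques surfaces}\label{sec:polarized}

A numerical class on an Enriques surface comes from two line bundles, and
these have the same square. In families this says that multiplication by $2$
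on $\Pic_{\cS/T}$, which kills $K$, induces a homomorphism
$$
\mu\colon\Num_{\cS/T}\to\Pic_{\cS/T}.
$$
It commutes with isomorphisms and base change, and the numerical class of
$\mu(V)$ is $2V$.

\begin{theorem}\label{theo:polarized}
If $h$ and $h'$ are dominant vectors with the same support, $h^2>0$ and
$h'-h\in 2E$, then $\widehat\cF_h\cong\widehat\cF_{h'}$.
\end{theorem}

\begin{proof}
Let $(\cS\to T,L)\in\widehat\cF_h(T)$, let $H$ be the numerical class of $L$,
and let $H'$ be the section constructed in the proof of Theorem
\ref{theo:numerical}. Locally $H'-H=\varphi(h'-h)$ is divisible by $2$. Since
$\Num_{\cS/T}$ is torsion free, it has a unique half, defined over all of $T$.
We set
$$
L'=L+\mu\bigl(\tfrac12(H'-H)\bigr).
$$
The numerical class of $L'$ is $H'$, so $L'$ is ample and of type $h'$ on the
fibres. The rule $L\mapsto L'$ commutes with isomorphisms and base change.
The rule with $h$ and $h'$ exchanged takes $L'$ to
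$L'+\mu(\frac12(H-H'))=L$, so by symmetry the two are inverse to each other.
\end{proof}

\begin{corollary}\label{cor:polarized}
Every space $\widehat F_h$ is isomorphic to a space $\widehat F_{h'}$ with
$h'=\sum a_i'w_i$ and $a'_i\in\{0,1,2\}$. In particular there are at most
$3^{10}$ isomorphism classes.
\end{corollary}

\begin{proof}
Take $h$ dominant. Replace its odd coefficients by $1$ and its non-zero even
coefficients by $2$, and apply Theorem \ref{theo:polarized}.
\end{proof}

This completes the proof of Theorem \ref{theo:finite}. The following two
remarks are not used elsewhere.

\begin{remark}\label{rem:char}
Our isomorphisms leave the family $\cS\to T$ unchanged, so they are also
isomorphisms of moduli stacks. They exist over any algebraically closed field.
One only has to define $\Num_{\cS/T}$ as the fppf quotient of $\Pic_{\cS/T}$
by $\Pic^\tau_{\cS/T}$. By \cite[Corollary 4.3]{EHS} this quotient is locally
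constant and $\Pic^\tau_{\cS/T}$ is a flat group scheme of order $2$. The
latter is therefore killed by $2$, and $\mu$ is defined as before.
\end{remark}

\begin{remark}
The proof of finiteness for $\widehat F_h$ in \cite{GH} treats the map which
takes $L$ to its numerical class as an \'etale double cover. This holds for
the stacks, by Lemma \ref{lem:local}, but on coarse spaces a fibre can be a
single point. For example, let $X$ be the double cover of $\PP^1\times\PP^1$
given by
$$
z^2=(x_0^4+x_1^4)(c_1y_0^4+c_2y_1^4)+x_0^2x_1^2(c_3y_0^4+c_4y_1^4)
$$
with general $c_i$. Changing the signs of $x_1$, $y_1$ and $z$ is a free
involution of this K3 surface. On the quotient $S$ let $A_0$, $A_1$ and $B$ be
the images of the curves $x_0=0$, $x_1=0$ and $y_0=0$. Then $L=A_0+B$ is ample
with $L^2=2$, and $A_1-A_0\sim K_S$ because $x_1/x_0$ is anti-invariant.
Exchanging $x_0$ and $x_1$ therefore induces an isomorphism
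$(S,L)\cong(S,L+K_S)$. Such points play no role in Theorem
\ref{theo:polarized}.
\end{remark}

\section{Modular varieties and the Torelli theorem}\label{sec:modular}

In this section we recover the description by periods. We begin with the
definition of the varieties $\cM^a_{\En,h}$ of \cite{GH}. Consider the K3
lattice with its Enriques involution
$$
\Lambda=E\oplus E\oplus U,\qquad \rho(x,y,u)=(y,x,-u).
$$
For $x\in E$ put $\tilde x=(x,x,0)$. The two eigenlattices of $\rho$ are
$$
M=\{\tilde x\}\cong E(2),\qquad N=\{(y,-y,u)\}\cong E(2)\oplus U.
$$
Their duals consist of the vectors $\frac12\tilde x$ and
$(\frac12y,-\frac12y,u)$ respectively, with $x,y\in E$ and $u\in U$. Thus both
discriminant groups are identified with $E/2E$. Let $\pi_M$ and $\pi_N$ denote
the actions of $\Orth(M)=\Orth(E)$ and $\Orth(N)$ on this group. The sum of
two dual vectors as above lies in $\Lambda$ if and only if
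$x\equiv y \bmod 2E$. Hence a pair of isometries of $M$ and $N$ extends to
$\Lambda$ if and only if both act in the same way on $E/2E$.

Fix $h\in E$ with $h^2>0$. By the last observation the group
$\Gamma_h=\pi_N^{-1}(\pi_M(\Orth(E,h)))$ is the image in $\Orth(N)$ of
$$
G_h=\{g\in\Orth(\Lambda)\mid g\rho=\rho g,\ g(\tilde h)=\tilde h\}.
$$
The lattice $N$ has signature $(2,10)$, and its period domain
$$
\Omega_N=\{[\omega]\in\PP(N\otimes\CC)\mid \omega^2=0,\
\omega\cdot\bar\omega>0\}
$$
has two components, which are exchanged by $(\id,\id,-\id)\in G_h$. If $\cD_N$
is one of them and $\Gamma_h^+$ is its stabilizer in $\Gamma_h$, then
$$
\cM_{\En,h}=\Gamma_h^+\backslash\cD_N=G_h\backslash\Omega_N
$$
is an orthogonal modular variety of dimension $10$. Let
$$
R_h=\{\delta\in\Lambda\mid\delta^2=-2,\ \delta\cdot\rho(\delta)=0,\
\delta\cdot\tilde h=0\}.
$$
We remove from $\Omega_N$ the hyperplanes orthogonal to the roots of $N$ and
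those orthogonal to the vectors $\delta-\rho(\delta)$ with $\delta\in R_h$,
which have square $-4$. What remains is a $G_h$-invariant open set
$\Omega^a_h$, and by definition
$$
\cM^a_{\En,h}=G_h\backslash\Omega_h^a\subset\cM_{\En,h}.
$$
The finiteness statement for these varieties is immediate from section
\ref{sec:lattice}.

\begin{proposition}\label{prop:equal}
If $h$ and $h'$ are dominant vectors with the same support and $h^2>0$, then
$\cM^a_{\En,h}=\cM^a_{\En,h'}$. Hence the varieties $\cM^a_{\En,h}$ form at
most $2^{10}$ isomorphism classes.
\end{proposition}

\begin{proof}
We have $G_h=G_{h'}$ by Proposition \ref{prop:face}(iii). Let $\delta=(x,y,u)$
be a root with $\delta\cdot\rho(\delta)=0$ and put $r=x+y$. Then
$\tilde r=\delta+\rho(\delta)$ has square $-4$, so $r$ is a root of $E$. Since
$\delta\cdot\tilde h=r\cdot h$, Proposition \ref{prop:face}(ii) gives
$R_h=R_{h'}$. The second claim follows from Lemma \ref{lem:dominant}, because
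for $g\in\Orth(E)$ the isometry $(g,g,\id)$ induces an isomorphism
$\cM^a_{\En,h}\cong\cM^a_{\En,g(h)}$.
\end{proof}

To interpret the points of $\cM^a_{\En,h}$ we use three classical results.
\begin{itemize}
\item[(a)] If $X$ is the K3 cover of an Enriques surface and $\sigma$ is the
covering involution, then there is an isometry
$\psi\colon\Lambda\to H^2(X,\ZZ)$ with $\psi\rho=\sigma^*\psi$ (Horikawa, see
\cite[Lemma VIII.19.1]{BHPV}).
\item[(b)] A Hodge isometry between the second integral cohomology groups of
two K3 surfaces which takes an ample class to an ample class is induced by a
unique isomorphism (the Torelli theorem, see \cite[VIII.11]{BHPV}).
\item[(c)] Let $\omega\in\Lambda\otimes\CC$ and $\lambda\in\Lambda$ satisfy
$\omega^2=\omega\cdot\lambda=0$, $\omega\cdot\bar\omega>0$ and $\lambda^2>0$.
A K3 surface $X$ with an isometry $\psi\colon\Lambda\to H^2(X,\ZZ)$ such that
$\psi(\omega)$ spans $H^{2,0}(X)$ and $\psi(\lambda)$ is ample exists if and
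only if no root of $\Lambda$ is orthogonal to both $\omega$ and $\lambda$
(surjectivity of the period map, see \cite[VIII.14]{BHPV}).
\end{itemize}

\begin{lemma}\label{lem:roots}
A point $[\omega]\in\Omega_N$ lies in $\Omega_h^a$ if and only if no root of
$\Lambda$ is orthogonal to both $\omega$ and $\tilde h$.
\end{lemma}

\begin{proof}
We have $\omega\cdot(\delta-\rho(\delta))=2\,\omega\cdot\delta$ for all
$\delta\in\Lambda$. Thus $[\omega]\notin\Omega_h^a$ means that $\omega$ is
orthogonal to a root in $N\cup R_h$, and all such roots are orthogonal to
$\tilde h$.

Conversely, let $\delta=(x,y,u)$ be a root orthogonal to $\omega$ and
$\tilde h$. Then $\delta$ and $\rho(\delta)$ lie in the orthogonal complement
of $\operatorname{Re}\omega$, $\operatorname{Im}\omega$ and $\tilde h$. This
is negative definite, since $\Lambda$ has signature $(3,19)$. The number
$\delta\cdot\rho(\delta)=2\,x\cdot y-u^2$ is even, so by the Cauchy--Schwarz
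inequality either it vanishes or $\rho(\delta)=\pm\delta$. In the first case
$\delta\in R_h$. In the second case $\delta\in N$, because $M\cong E(2)$ has
no roots.
\end{proof}

The next lemma is known, compare the proof of \cite[Theorem 7.2]{Nam}. We give
a direct argument.

\begin{lemma}\label{lem:free}
Let $\sigma$ be an involution of a projective K3 surface $X$ which acts by
$-1$ on $H^{2,0}(X)$, and let $\psi\colon\Lambda\to H^2(X,\ZZ)$ be an isometry
with $\psi\rho=\sigma^*\psi$. Then the quotient map $p\colon X\to S$ is the K3
cover of an Enriques surface, and there is an isometry
$\varphi\colon E\to\Num(S)$ with $p^*\varphi(x)=\psi(\tilde x)$ for all
$x\in E$.
\end{lemma}

\begin{proof}
At a fixed point $\sigma$ has determinant $-1$ and so is locally a reflection.
Hence the fixed locus is a curve $B$, possibly empty, and $S$ is a smooth
projective surface with $p^*K_S=-B$. The map $p^*$ doubles intersection
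numbers and identifies $H^2(S,\QQ)$ with the invariant part of $H^2(X,\QQ)$.
It therefore embeds $H^2(S,\ZZ)/\mathrm{torsion}$ isometrically and with
finite index in $\psi(M)(\frac12)\cong E$. The former lattice is unimodular,
so the index is $1$.

In particular the intersection form of $S$ is even and $b_2(S)=10$. So $S$
contains no $(-1)$-curve and is neither $\PP^2$ nor a $\PP^1$-bundle over a
curve. By the classification of surfaces $K_S$ is nef. Then $-B$ is nef, which
forces $B=\emptyset$. Thus $S$ is an Enriques surface, and $\varphi$ is the
inverse of the isometry just found.
\end{proof}

\begin{theorem}[Gritsenko--Hulek]\label{theo:periods}
The period map is a bijection from the set of isomorphism classes of
numerically polarized Enriques surfaces of type $h$ onto $\cM^a_{\En,h}$.
\end{theorem}

\begin{proof}
Let $(S,H)$ be of type $h$, with K3 cover $p\colon X\to S$ and involution
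$\sigma$. Since $H^{2,0}(S)=0$, the involution acts by $-1$ on $H^{2,0}(X)$.
By a \emph{marking} of $(S,H)$ we mean an isometry $\psi$ as in (a) with
$\psi(\tilde h)=p^*H$. To find one, take any $\psi$ as in (a) and the isometry
$\varphi$ of Lemma \ref{lem:free}. There is a $g\in\Orth(E)$ with
$\varphi(g(h))=H$, and then $\psi\circ(g,g,\id)$ is a marking. By definition
of $G_h$ the markings form a single $G_h$-orbit. The period
$\psi^{-1}(H^{2,0}(X))$ of a marking lies in $\Omega_N$, and as $p^*H$ is
ample it lies in $\Omega_h^a$ by (c) and Lemma \ref{lem:roots}. Isomorphisms
of Enriques surfaces lift to their K3 covers, so we obtain a well defined map
from isomorphism classes to $\cM^a_{\En,h}$.

If $(S,H)$ and $(S',H')$ have the same image, then they have markings $\psi$
and $\psi'$ with the same period. By (b) we have $\psi\psi'^{-1}=\eta^*$ for
an isomorphism $\eta\colon X\to X'$, and $\eta\sigma=\sigma'\eta$ by the
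uniqueness in (b). Hence $\eta$ descends to an isomorphism $S\to S'$. This
pulls $H'$ back to $H$, because $p^*$ is injective on $\Num(S)$.

Finally let $[\omega]\in\Omega^a_h$. By Lemma \ref{lem:roots} and (c) there is
a pair $(X,\psi)$ with period $[\omega]$ for which $\psi(\tilde h)$ is ample.
The Hodge isometry $\psi\rho\psi^{-1}$ fixes this ample class, so by (b) it is
induced by an involution $\sigma$. By Lemma \ref{lem:free} the quotient $S$ is
an Enriques surface. The class $H=\varphi(h)$ is of type $h$, and it is ample
because $p^*H=\psi(\tilde h)$ is. Now $\psi$ is a marking of $(S,H)$ with
period $[\omega]$.
\end{proof}

\end{document}
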